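\documentclass[12pt]{amsart}
\usepackage[margin=.85in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathsf T}
\newcommand{\tD}{\widetilde\Delta}

\title[Stitching continuous dual Hahn processes]{Stitching continuous dual Hahn
processes: all quadratic harnesses with $\gamma=1+2\sqrt{\sigma\tau}$}
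\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all quadratic harnesses on $(0,\infty)$ with
$\gamma=1+2\sqrt{\sigma\tau}$, assuming neither the Markov property nor moments
beyond the second. For $\sigma\tau>0$, each is stitched from two L\'evy--Meixner
processes or from two processes of continuous dual Hahn type that share a random
parameter. We obtain explicit necessary and sufficient conditions for existence
and for uniqueness. In particular, the conjecture that the five parameters
determine the law of a quadratic harness is false.

We also show that, for any $\gamma$, a quadratic harness with $0<\sigma\tau<1$
has all moments of order less than $2+1/\sqrt{\sigma\tau}$. This exponent is
optimal.
\end{abstract}

\maketitle

\section{Introduction}

Quadratic harnesses are processes with linear two-sided regressions and quadratic
two-sided conditional variances. They have five parameters: $\alpha,\beta\in\RR$,
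$\sigma,\tau\ge0$ and $\gamma\le1+2\sqrt{\sigma\tau}$ (Definition \ref{D:QH}). On
the boundary $\gamma=1+2\sqrt{\sigma\tau}$ with $\sigma\tau>0$, the known examples
come from stitching. Bryc and Weso\l owski \cite[Theorem 5.1]{BW-stitch} stitched
L\'evy--Meixner processes and obtained the parameters with
$\alpha\sqrt\tau=\beta\sqrt\sigma$. Bryc and Matysiak \cite{BM} stitched finite
Markov chains, whose parameters obey an integrality constraint. Together these
examples occupy a subset of measure zero of the boundary.

Here we find all quadratic harnesses on this boundary (Theorem \ref{T:main}). For
$\sigma\tau>0$ they exist whenever $\alpha\beta\ge0$ or $\alpha^2\le4\sigma$ or
$\beta^2\le4\tau$, and in the remaining region one inequality decides existence.
When $\alpha\sqrt\tau\ne\beta\sqrt\sigma$, the value at the stitching time lives on
a lattice, and the position of this lattice is often free. This disproves the
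uniqueness conjecture of \cite[Section 1.2]{BW-bridges}. The stitched processes
also turn out to have the worst possible integrability (Theorem \ref{T:mom}),
which answers a question from \cite{B-int}.

\subsection{Difference analogues of exponential families}
For a process $(Y_t)$ write $\F_s=\sigma(Y_r:r\le s)$,
$\F_{s,u}=\sigma(Y_r:r\le s\text{ or }r\ge u)$, and
\[
\Delta_{s,u}=\frac{Y_u-Y_s}{u-s},\qquad \tD_{s,u}=\frac{uY_s-sY_u}{u-s}.
\]
A superscript indicates the process when necessary. The law of a process means its
finite dimensional distributions. Fix $h\in\RR$ and a real polynomial
$V(w)=aw^2+bw+c$ with $a\ge0$. Put
\[
\ell_t(w,y)=V(w)+h(y-tw),\qquad D_hf(w)=\frac{f(w+h)-f(w)}h\quad(h\ne0).
\]

\begin{definition}\label{D:P}
For $\theta\in\RR$, let $\PP_\theta$ be the set of laws of integrable processes
$(Y_t)_{t\ge0}$ such that $Y_0=0$, $Y_t-t\theta$ is a martingale, and for
$0\le s<t<u$ the variable $\varepsilon=Y_t-Y_s-(t-s)\Delta_{s,u}$ satisfies
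\begin{equation}\label{two}
\E(\varepsilon|\F_{s,u})=0,\qquad
\E(\varepsilon^2|\F_{s,u})=\frac{(u-t)(t-s)}{u-s+a}
\bigl(V(\Delta_{s,u})+h\tD_{s,u}\bigr).
\end{equation}
We call $\theta$ \emph{admissible} if $\prod_{k=0}^{n-1}V(\theta+kh)\ge0$ for all
$n\ge1$.
\end{definition}

Square integrability is deliberately not assumed. We will see that for admissible
$\theta$ the set $\PP_\theta$ has exactly one element $P_\theta$. For $h=0$ it is
the law of a L\'evy--Meixner process with variance function $V$, parametrized by
the mean. For $h\ne0$, the differential equation of an exponential family is
replaced by the difference equation \eqref{shift}; compare the $q$-analogues in
\cite{BI}. When $ah\neq0$, these laws include, after a deterministic change of
variables, the continuous dual Hahn processes of \cite{B-beta,B-cdH} and the
auxiliary chains of \cite{BM}. Those papers restrict the parameters. We need every
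admissible $\theta$, so we give a separate construction.

\subsection{Stitching construction}\label{S:constr}
Given $\alpha,\beta\in\RR$ and $\sigma>0$, take
\begin{equation}\label{Vh}
h=\frac{\alpha-\beta}{1+\sigma},\quad
V(w)=\frac{1+\beta w+\sigma w^2}{1+\sigma},\quad
V^*(w)=V(w)+hw=\frac{1+\alpha w+\sigma w^2}{1+\sigma}.
\end{equation}
Thus $a=\sigma/(1+\sigma)$. A star marks objects built from $(V^*,-h)$ in place
of $(V,h)$.

\begin{definition}
Let $h\ne0$. A probability measure $\pi$ on $\RR$ is \emph{balanced} if it has
finite variance, $V\ge0$ holds $\pi$-a.e., and for all bounded Borel $f$,
\begin{equation}\label{bal}
\int V(\theta)f(\theta+h)\,\pi(d\theta)=\int V^*(\theta)f(\theta)\,\pi(d\theta).
\end{equation}
\end{definition}

By \eqref{bal}, also $V^*\ge0$ holds $\pi$-a.e., so the definition is symmetric in
$(V,h)$ and $(V^*,-h)$. Moreover, $\pi$-a.e. $\theta$ is admissible for both
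pairs. Indeed, let $B_n=\{\theta:\prod_{k<n}V(\theta+kh)<0\}$. Then $\pi(B_1)=0$,
and if $\pi(B_n)=0$, then \eqref{bal} with $f=1_{B_n}$ gives $\pi(B_{n+1})=0$.

Let $\Theta$ have a balanced law. Given $\Theta$, let $(Y_t)$ and $(Y^*_t)$ be
independent with laws $P_\Theta$ and $P^*_\Theta$. Using the time change of
\cite{BW-stitch}, define
\begin{equation}\label{Z}
Z_t=\begin{cases}
(1-t)Y_{t/(1-t)},&0\le t<1,\\
\Theta,&t=1,\\
(t-1)Y^*_{1/(t-1)},&t>1.
\end{cases}
\end{equation}
Time inversion $Z_t\mapsto tZ_{1/t}$ exchanges $Y$ with $Y^*$ and $\alpha$ with
$\beta$.

Section \ref{S:Y} constructs and characterizes $P_\theta$. Section \ref{S:H} shows
that \eqref{Z} is a harness, and Section \ref{S:R} lists all balanced laws. The
main results are stated in Section \ref{S:main} and proved in Section \ref{S:P}.

\section{Conditional properties of the process $(Y_t)$}\label{S:Y}

In this section $V$ and $h$ are arbitrary, with $a\ge0$.

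\begin{proposition}\label{P:Y}
If $\theta$ is not admissible, then $\PP_\theta$ is empty. If $\theta$ is
admissible, then $\PP_\theta$ consists of a single law $P_\theta$, which is Markov.
For $h\ne0$ this law is measurable in $\theta$, and for bounded $\F_t$-measurable
$\Phi$,
\begin{equation}\label{shift}
\E_\theta\bigl(\Phi\,\ell_t(\theta,Y_t)\bigr)=V(\theta)\,\E_{\theta+h}(\Phi),
\end{equation}
where the right side is read as $0$ if $V(\theta)=0$.
\end{proposition}

The proof uses three lemmas.

\begin{lemma}\label{L:one}
Under any law in $\PP_\theta$ the process is square integrable, and
\begin{equation}\label{one}
\Var(Y_t|\F_s)=(t-s)\,\ell_s(\theta,Y_s),\qquad 0\le s<t.
\end{equation}
\end{lemma}

\begin{proof}
The reverse martingale $Y_n/n=\E(Y_1|\F_{0,n})$ converges a.s. and in $L^1$. Its
limit has conditional mean $\theta$ given each $\F_s$, so it equals $\theta$.
Hence $\Delta_{s,n}\to\theta$ and $\tD_{s,n}\to Y_s-s\theta$ a.s. With
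$\xi=Y_t-Y_s-(t-s)\theta$, formula \eqref{two} gives
\[
\E(\xi^2|\F_{s,n})\to(t-s)\ell_s(\theta,Y_s)\quad\text{a.s.}
\]
The limit is integrable. The reverse Fatou lemma, applied to the bounded sequence
$\E(\xi^2\wedge R|\F_{s,n})$, yields
$\E(\xi^2\wedge R)\le(t-s)\E\ell_s(\theta,Y_s)$ for every $R$. Thus $\xi\in L^2$.
The displayed reverse martingale then converges in $L^1$, and conditioning on
$\F_s$ gives \eqref{one}.
\end{proof}

\begin{remark}\label{R:Q}
This proof also works when time is restricted to the rationals, and gives
$\E(Y_t-Y_s)^2=\theta^2(t-s)^2+V(\theta)(t-s)$. So a process that satisfies
Definition \ref{D:P} at rational times extends by $L^2$-continuity to a process
with law in $\PP_\theta$.
\end{remark}

For $h\ne0$, let $\M$ be the class of finite signed measures $\mu$ on $\RR^d$,
$d\ge1$, that are carried by $\{y:\min_i hy_i\ge-C\}$ for some $C$ and satisfy
$\int\exp(\epsilon\sum_i|y_i|^{1/2})\,d|\mu|<\infty$ for some $\epsilon>0$. This
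class is stable under multiplication by polynomials. A probability measure belongs
to it if its one-dimensional marginals do.

\begin{lemma}\label{L:det}
Two measures in $\M$ with the same moments are equal.
\end{lemma}

\begin{proof}
Transport their difference by $y\mapsto(\pm\sqrt{hy_i+C})_i$ and average over all
choices of signs. The resulting measure has an exponential moment, and all its
moments vanish. Its Fourier transform is real analytic with zero Taylor series at
the origin, so it vanishes.
\end{proof}

For $h\ne0$ put $\theta_k=\theta+kh$ and
\[
\Pi^\theta_n(t,y)=\prod_{k=0}^{n-1}\ell_t(\theta_k,y),\qquad
E^\theta_t=\{y:\Pi_n^\theta(t,y)\ge0\text{ for all }n\}.
\]
These products also appear in \cite[Section 3]{B-cdH}. They form a basis of the
polynomials in $y$, and $\theta$ is admissible exactly when $0\in E_0^\theta$.

\begin{lemma}\label{L:ker}
Let $h\ne0$, $s<t$ and $x\in E_s^\theta$. There is a unique probability measure
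$P^\theta_{s,t}(x,dy)$ on the half-line $\{y:\ell_t(\theta,y)\ge0\}$ such that
\begin{equation}\label{mart}
\int\Pi^\theta_n(t,y)\,P^\theta_{s,t}(x,dy)=\Pi_n^\theta(s,x),\qquad n\ge0.
\end{equation}
It belongs to $\M$, is carried by $E_t^\theta$, and is weakly continuous in
$(\theta,x)$. Moreover,
\begin{equation}\label{kshift}
\Pi^\theta_n(t,y)\,P^\theta_{s,t}(x,dy)=\Pi_n^\theta(s,x)\,P^{\theta_n}_{s,t}(x,dy),
\end{equation}
where the right side is read as $0$ if $\Pi_n^\theta(s,x)=0$.
\end{lemma}

\begin{proof}
Put $\delta=t-s$ and $W(w)=\ell_s(w,x)$. On polynomials in $w$ define
$\T g=WD_hg+(x+\delta w)g$. For a polynomial $f$ and any real $\theta$, let
$L_\theta(f)=(f(\T)1)(\theta)$. Since
$\ell_t(\theta,y)=W(\theta)+h(y-x-\delta\theta)$, the definition of $\T$ gives
$L_\theta(\ell_t(\theta,\cdot)f)=W(\theta)L_{\theta+h}(f)$. By iteration,
\begin{equation}\label{Lshift}
L_\theta\bigl(\Pi_n^\theta(t,\cdot)f\bigr)=\Pi_n^\theta(s,x)\,L_{\theta_n}(f).
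\end{equation}
In particular, \eqref{mart} says that the measure represents $L_\theta$.

Let $N_n(w)=\prod_{k<n}(w-\theta_k)$, so that $D_hN_n=nN_{n-1}$. Expanding $W$ at
the nodes $\theta_{n-1},\theta_n$, we get
\begin{equation}\label{tri}
\T N_n=(\delta+an)N_{n+1}+\bigl(x+\delta\theta_n+nD_hW(\theta_{n-1})\bigr)N_n
+nW(\theta_{n-1})N_{n-1}.
\end{equation}
Hence $N_n=q_n(\T)1$ for polynomials $q_n$ of degree $n$ that obey the same
three-term recurrence, and $L_\theta(q_n)=N_n(\theta)=0$ for $n\ge1$. The
recurrence then gives $L_\theta(q_mq_n)=0$ for $m\ne n$. Computing
$L_\theta(yq_nq_{n-1})$ in two ways gives
\[
L_\theta(q_n^2)=\frac{n!\,\Pi_n^\theta(s,x)}{\prod_{k<n}(\delta+ak)}\ge0 .
\]
So $L_\theta(f^2)\ge0$ for all real polynomials $f$. Note that
$\Pi^\theta_n(s,x)>0$ implies $x\in E_s^{\theta_n}$. Thus \eqref{Lshift} with $n=1$
also gives $L_\theta(\ell_t(\theta,\cdot)f^2)\ge0$. By Stieltjes' theorem
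\cite[Chapter 3]{Sch}, these two inequalities imply that $L_\theta$ is represented
by a measure on the half-line.

The moment $L_\theta(y^n)$ is the coefficient of $N_0$ in $\T^nN_0$. By
\eqref{tri} it is a sum over at most $3^n$ paths with equally many up and down
steps. Up, level and down steps have weights $O(n)$, $O(n^2)$ and $O(n^3)$. Hence
$|L_\theta(y^n)|\le(Cn^2)^n$, and every representing measure integrates $|y|^{n/2}$
to at most $(C'n)^n$. So every representing measure on the half-line is in $\M$,
and Lemma \ref{L:det} gives uniqueness.

The same lemma turns \eqref{Lshift} into \eqref{kshift}. The right side of
\eqref{kshift} is a nonnegative measure, so $E_t^\theta$ has full mass. Finally,
the moments and the endpoint of the half-line are continuous in $(\theta,x)$, so
weak continuity follows from uniqueness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Y}]
\emph{The case $h=0$.} By \eqref{one} we need $V(\theta)\ge0$, and $V(\theta)=0$
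corresponds to $Y_t=t\theta$. If $V(\theta)>0$, membership in $\PP_\theta$ means
that $(Y_t-t\theta)/\sqrt{V(\theta)}$ is a quadratic harness with
$\alpha=\sigma=0$, $\gamma=1$, $\beta=V'(\theta)/\sqrt{V(\theta)}$ and $\tau=a$.
By Weso\l owski's theorem \cite{W93}, for each $\beta\in\RR$ and $\tau\ge0$ there
is exactly one such law. It is that of a L\'evy--Meixner process, which has all
moments. From now on $h\ne0$.

\emph{Uniqueness.} We show by induction on $n$, simultaneously for all $\theta$
and all $P\in\PP_\theta$, that $\Pi_n^\theta(t,Y_t)$ is a nonnegative
$P$-martingale. By \eqref{one}, $\ell_t(\theta,Y_t)$ is a nonnegative martingale
with mean $V(\theta)$. This settles $n=1$, and it settles all $n$ if $V(\theta)=0$.

If $V(\theta)>0$, Kolmogorov's theorem provides a law $Q$ with density
$M_t=\ell_t(\theta,Y_t)/V(\theta)$ with respect to $P$ on each $\F_t$. We check
that $Q\in\PP_{\theta+h}$. By Lemma \ref{L:one}, $Y_t$ is $Q$-integrable and
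\[
\E_P\bigl((Y_t-Y_s-(t-s)\theta)M_t\big|\F_s\bigr)=h(t-s)M_s .
\]
So $Y_t-t(\theta+h)$ is a $Q$-martingale. It suffices to test \eqref{two} on events
in $\F_{s,u}$ that depend on finitely many times and on which $Y_s,Y_u$ are
bounded. For such events the relevant density is $M_v$ with some $v\ge u$, which is
$\F_{s,u}$-measurable. Hence \eqref{two} holds under $Q$.

By the induction hypothesis, $\Pi^{\theta+h}_{n-1}(t,Y_t)$ is a nonnegative
$Q$-martingale. Therefore
$\Pi_n^\theta(t,Y_t)=V(\theta)M_t\Pi_{n-1}^{\theta+h}(t,Y_t)$ is a nonnegative
$P$-martingale. Taking $t=0$ shows that $\theta$ is admissible. By Lemma
\ref{L:ker}, the law of $Y_t$ given $\F_s$ is $P^\theta_{s,t}(Y_s,\cdot)$, which
determines $P$.

\emph{Existence.} Let $\theta$ be admissible. Relation \eqref{mart} is preserved
under composition of kernels, so uniqueness in Lemma \ref{L:ker} gives the
Chapman--Kolmogorov equations. Let $P_\theta$ be the resulting Markov law with
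$Y_0=0$. Its finite dimensional distributions are in $\M$. Taking $n=1$ in
\eqref{mart} shows that $Y_t-t\theta$ is a martingale. Repeated use of
\eqref{kshift} with $n=1$ gives \eqref{shift}, also for polynomial $\Phi$.

Let $\T_t=VD_h+tw$. By \eqref{shift} and induction on $n$,
\begin{equation}\label{moments}
\E_\theta(Y_{t_1}\cdots Y_{t_n})=(\T_{t_n}\cdots\T_{t_1}1)(\theta),
\qquad t_1\le\dots\le t_n .
\end{equation}
As in \cite{BMW}, we deduce \eqref{two} from a commutation relation. Let
$G\mapsto[G]$ be the linear map that sends the monomial in \eqref{moments} to the
operator $\T_{t_n}\cdots\T_{t_1}$. Let $\Phi$ be a monomial in times $\le s$,
$\Psi$ a monomial in times $\ge u$, and $G$ a polynomial in $Y_s,Y_t,Y_u$. Then
$\E_\theta(\Phi G\Psi)=([\Psi][G][\Phi]1)(\theta)$. By Lemma \ref{L:det}, $[G]=0$
therefore implies $\E_\theta(G|\F_{s,u})=0$.

Clearly $[\varepsilon]=0$, $[\Delta_{s,u}]=w$ and $[\tD_{s,u}]=\T_0$. The operator
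$\mathsf C=\T_0w-w\T_0$ maps $g$ to $V(w)g(w+h)$, so $\mathsf C=V(w)+h\T_0$. For
any times $p,q$,
\[
[Y_pY_q]=\tfrac12(\T_p\T_q+\T_q\T_p)-\tfrac12|p-q|\,\mathsf C .
\]
It follows that
\[
[\varepsilon^2]=\frac{(u-t)(t-s)}{u-s}\,\mathsf C,\qquad
[\Delta_{s,u}^2]=w^2+\frac{\mathsf C}{u-s},\qquad
[V(\Delta_{s,u})+h\tD_{s,u}]=\frac{u-s+a}{u-s}\,\mathsf C .
\]
This proves \eqref{two}.
\end{proof}

Randomizing $\theta$ does not destroy the Markov property.

\begin{proposition}\label{P:Markov}
Let $h\ne0$, let $\Theta$ be a.s. admissible, and let $Y$ have conditional law
$P_\Theta$. For $t>0$, the $\sigma$-fields $\F_t$ and $\sigma(\Theta,Y_u:u\ge t)$
are conditionally independent given $Y_t$.
\end{proposition}

\begin{proof}
Let $U=(Y_{t_1},\dots,Y_{t_d})$ with all $t_i\le t$. Since each $P_\theta$ is
Markov, it suffices to show that the law of $U$ given $(\Theta,Y_t)$ depends on
$Y_t$ only. By \eqref{tri} with $s=x=0$, the polynomial $\T_t^k1$ has degree $k$.
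So for each monomial $\Phi$ in $U$ there is a polynomial $\varphi$, independent of
$\theta$, with $[\Phi]1=\varphi(\T_t)1$. By \eqref{moments},
$\E_\theta(\Phi Y_t^k)=\E_\theta(\varphi(Y_t)Y_t^k)$ for all $k$, and Lemma
\ref{L:det} gives $\E_\theta(\Phi|Y_t)=\varphi(Y_t)$. Thus the conditional law of
$U$ is a.s. in $\M$, and its moments are functions of $Y_t$. Another application of
Lemma \ref{L:det} completes the proof.
\end{proof}

\section{Harness property}\label{S:H}

We return to the setting of Section \ref{S:constr}, with $h\ne0$ and a balanced law
$\pi$ of $\Theta$. The next proof shows that the form of \eqref{bal} survives
conditioning. So balanced laws play the role of the conjugate priors of \cite{DY}.

\begin{lemma}\label{L:post}
For $s,u\ge0$ let $\mathcal H=\F^Y_s\vee\F_u^{Y^*}$, $r=1+s+u$ and
$m=(Y_s+Y_u^*)/r$. Then
\[
\E(\Theta|\mathcal H)=m,\qquad \Var(\Theta|\mathcal H)=\frac{\ell_s(m,Y_s)}{r-a}.
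\]
In particular, $\E\Theta=0$ and $\E\Theta^2=\E V(\Theta)=1$.
\end{lemma}

\begin{proof}
Let $\Phi$ and $\Psi$ be bounded and measurable with respect to $\F_s^Y$ and
$\F_u^{Y^*}$, respectively. Put $\varphi(\theta)=\E_\theta\Phi$ and
$\psi(\theta)=\E^*_\theta\Psi$, extended by zero where undefined. For bounded $f$,
use \eqref{shift}, then \eqref{bal}, then \eqref{shift} for $P^*_\theta$:
\begin{align*}
\E\bigl(\Phi\Psi\,\ell_s(\Theta,Y_s)f(\Theta+h)\bigr)
&=\int V(\theta)\varphi(\theta+h)\psi(\theta)f(\theta+h)\,\pi(d\theta)\\
&=\int V^*(\theta)\varphi(\theta)\psi(\theta-h)f(\theta)\,\pi(d\theta)
=\E\bigl(\Phi\Psi\,\ell_u^*(\Theta,Y_u^*)f(\Theta)\bigr).
\end{align*}
Since $\ell^*_u(\Theta,Y_u^*)-\ell_s(\Theta,Y_s)=hr(\Theta-m)$, this says that
\[
\E\bigl(\ell_s(\Theta,Y_s)D_hf(\Theta)\big|\mathcal H\bigr)
=r\,\E\bigl((\Theta-m)f(\Theta)\big|\mathcal H\bigr).
\]
The choice $f=1$ gives the mean. By \eqref{one}, $Y_s$ and $Y_u^*$ are square
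integrable, so truncation and dominated convergence allow $f(w)=w$. This gives
$\ell_s(m,Y_s)+a\Var(\Theta|\mathcal H)=r\Var(\Theta|\mathcal H)$. For the last
assertion take $s=u=0$.
\end{proof}

From now on $\F_{s,u}$, $\Delta_{s,u}$ and $\tD_{s,u}$ refer to $Z$. Put
\[
\G=\sigma(Z_t:t\ge1),\qquad m_{s,u}=\Delta_{s,u}+\tD_{s,u},\qquad
t'=\begin{cases}t/(1-t),&t<1,\\1/(t-1),&t>1.\end{cases}
\]
The time change in \eqref{Z} maps lines to lines:
\begin{equation}\label{lines}
\frac{\tD_{s,u}+t\Delta_{s,u}}{1-t}=\tD_{s,u}+t'm_{s,u},\qquad t<1.
\end{equation}

\begin{proposition}\label{P:H}
The process \eqref{Z} is Markov. For $s<t<u$ it satisfies
\begin{equation}\label{LR}
\E Z_t=0,\qquad \E Z_sZ_t=s,\qquad
\E(Z_t|\F_{s,u})=\frac{u-t}{u-s}Z_s+\frac{t-s}{u-s}Z_u .
\end{equation}
\end{proposition}

\begin{proof}
Given $\G$, the process $Y$ has law $P_\Theta$. So the past and the future are
conditionally independent given $Z_t$: for $t<1$ by Proposition \ref{P:Markov}, for
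$t=1$ by construction, and for $t>1$ by time inversion.

For $u<1$ we have $\F_{s,u}=\F^Y_{s',u'}\vee\G$, and the regression formula follows
from \eqref{two} and \eqref{lines}. For $u=1$ we have $\F_{s,1}=\F^Y_{s'}\vee\G$
and $m_{s,1}=\Theta$, so it follows from \eqref{lines} and the martingale property
of $Y_t-t\Theta$. For $t=1$ it is Lemma \ref{L:post}, because
\begin{equation}\label{across}
1+s'+u'=\frac{u-s}{(1-s)(u-1)},\qquad
\frac{Y_{s'}+Y^*_{u'}}{1+s'+u'}=m_{s,u}\qquad(s<1<u).
\end{equation}
For $t<1<u$, condition first on $\F_{s,1}$. Time inversion covers $t>1$.

For $t<1$, \eqref{one} and Lemma \ref{L:post} give $\E Z_t=0$ and
$\E Z_t^2=(1-t)^2(t'^2+t')=t$. The same values hold for $t=1$, and for $t>1$ by
inversion. Letting $u\to\infty$ in the regression formula shows that $Z$ is a
martingale, which gives the covariance.
\end{proof}

\section{Randomizations}\label{S:R}

In this section $\alpha>\beta$, so $h>0$. For $\omega\in\RR/h\ZZ$ put
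$\Lambda_\omega=\omega+h\ZZ$ and
\[
\theta_+=\inf\{\theta\in\Lambda_\omega:\theta>0,\ V(\theta)\le0\},\qquad
\theta_-=\sup\{\theta\in\Lambda_\omega:\theta<0,\ V^*(\theta)\le0\}.
\]
Let $S_\omega=\{\theta\in\Lambda_\omega:\theta_-\le\theta\le\theta_+\}$. Define
$\OO=\OO_+\cap\OO_-$, where
\[
\OO_+=\{\omega:\theta_+=\infty\text{ or }V(\theta_+)=0\},\qquad
\OO_-=\{\omega:\theta_-=-\infty\text{ or }V^*(\theta_-)=0\}.
\]

\begin{proposition}\label{P:R}
For $\omega\in\OO$ there is a unique probability measure $\pi_\omega$ on $S_\omega$
with
\begin{equation}\label{rec}
\frac{\pi_\omega(\theta+h)}{\pi_\omega(\theta)}=\frac{V(\theta)}{V^*(\theta+h)}
\qquad(\theta,\theta+h\in S_\omega).
\end{equation}
The map $\mu\mapsto\int\pi_\omega\,\mu(d\omega)$ is a bijection from the
probability measures on $\OO$ onto the balanced laws. A balanced law either has
finite support, or has a finite absolute moment of order $p>0$ exactly when
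$p<2+1/\sigma$.
\end{proposition}

\begin{proof}
Let $\omega\in\OO$. We have $V>V^*$ on $(-\infty,0)$, $V^*>V$ on $(0,\infty)$, and
$V(0)=V^*(0)>0$. So $V\ge0$ on $S_\omega$, and the numerator and denominator on the
right of \eqref{rec} are positive. As $|\theta|\to\infty$,
\[
\frac{V(\theta)}{V^*(\theta+h)}=1-\frac{(3+1/\sigma)h}\theta+O(\theta^{-2})
=\Bigl|\frac\theta{\theta+h}\Bigr|^{3+1/\sigma}\bigl(1+O(\theta^{-2})\bigr).
\]
Hence the solution of \eqref{rec} can be normalized, and then
$\pi_\omega(\theta)\le C|\theta|^{-3-1/\sigma}$ with $C$ independent of $\omega$.
Also, $|\theta|^{3+1/\sigma}\pi_\omega(\theta)$ has a positive limit in each
direction in which $S_\omega$ is unbounded. A finite $S_\omega$ contains a zero of
$V$, so it occurs for at most two $\omega$. This proves the moment assertion for
all mixtures of the $\pi_\omega$. These mixtures satisfy \eqref{bal}, by
\eqref{rec} and because $V(\theta_+)=0$ and $V^*(\theta_-)=0$ at finite endpoints.
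The measure $\mu$ is recovered as the law of $\Theta$ modulo $h$.

Conversely, disintegrate a balanced law over $\RR/h\ZZ$. For almost every $\omega$,
the conditional probabilities $p(\theta)$, $\theta\in\Lambda_\omega$, satisfy
\[
j(\theta):=V(\theta)p(\theta)=V^*(\theta+h)p(\theta+h)\ge0,
\quad\text{and hence}\quad j(\theta-h)-j(\theta)=h\theta p(\theta).
\]
Represent $\omega$ in $[0,h)$. The second identity shows that $j$ is unimodal with
maximum at $\omega-h$. This maximum is positive, since $j\equiv0$ would force
$p(0)=1$ and then $j(0)=V(0)>0$. So $p(\omega-h)>0$ and $p(\omega)>0$.

Suppose that $\theta\ge0$ and $p(\theta)>0$. Then $V(\theta)\ge0$. If $V(\theta)>0$,
then $p(\theta+h)>0$. If $V(\theta)=0$, then $j$ vanishes from $\theta$ on, so $p$
vanishes to the right of $\theta$. Therefore $\omega\in\OO_+$, and the support of
$p$ agrees with $S_\omega$ on $[0,\infty)$. The same argument with $V^*$ handles
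the negative half-line. Thus $\omega\in\OO$ and $p=\pi_\omega$.
\end{proof}

We now compute $\OO$. Whenever the square roots are real, put
\[
e_x=\max\Bigl\{0,\,1-\frac{\sqrt{x^2-4\sigma}}{\sigma h}\Bigr\}\quad(x=\alpha,\beta),
\qquad
\nu=\frac{\alpha-\beta-\sqrt{\alpha^2-4\sigma}-\sqrt{\beta^2-4\sigma}}{2\sigma h}.
\]
If $\beta\ge-2\sqrt\sigma$, then $V\ge0$ on $(0,\infty)$ and $\OO_+$ is the whole
circle. Otherwise $V$ has zeros $0<z_1<z_2$, and $\omega\in\OO_+$ exactly when
$\Lambda_\omega$ contains $z_1$ or misses $(z_1,z_2)$. Thus $\OO_+$ is the arc
$[z_1-he_\beta,z_1]$ modulo $h$. Likewise, $\OO_-$ is the whole circle if
$\alpha\le2\sqrt\sigma$. Otherwise it is the arc $[z_1^*,z_1^*+he_\alpha]$, where
$z_1^*<0$ is the larger zero of $V^*$.

When both sets are proper arcs, $z_1-z_1^*=h\nu$. The points of $\OO$ then
correspond bijectively to the solutions of
\begin{equation}\label{arcs}
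x+y\equiv\nu\pmod 1,\qquad 0\le x\le e_\alpha,\quad 0\le y\le e_\beta .
\end{equation}

\begin{example}\label{E:circle}
Let $|\alpha|,|\beta|<2\sqrt\sigma$. Then $\OO$ is the whole circle and
$S_\omega=\Lambda_\omega$. If $\zeta$ and $\zeta^*$ are complex zeros of $V$ and
$V^*$, then
\[
\pi_\omega(\theta)=C_\omega
\left|\frac{\Gamma((\theta-\zeta)/h)}{\Gamma(1+(\theta-\zeta^*)/h)}\right|^2 .
\]
These are the terms of Dougall's bilateral ${}_2H_2$ series.
\end{example}

\begin{example}\label{E:two}
Let $\sigma=1/2$ and $\beta=-\alpha<0$. For $\alpha\le\sqrt2$, the set $\OO$ is the
circle. For $\alpha>\sqrt2$ put $k=\frac32\sqrt{1-2/\alpha^2}$. Then
$\nu=\frac32-k$ and $e_\alpha=e_\beta=\max\{0,1-k\}$. By \eqref{arcs}, $\OO$ is
nonempty exactly when $k\le1/2$, that is, when $\alpha\le3/2$. At $\alpha=3/2$ we
have $h=2$ and $\OO=\{0,1\}$, with
\[
\pi_0=\tfrac18\delta_{-2}+\tfrac34\delta_0+\tfrac18\delta_2,\qquad
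\pi_1=\tfrac12\delta_{-1}+\tfrac12\delta_1 .
\]
\end{example}

\section{Stitching and quadratic harnesses}\label{S:main}

We use the definition from \cite{BMW,BW-bridges}, which does not require the Markov
property. For Markov processes it agrees with the one in \cite{BW-stitch}.

\begin{definition}\label{D:QH}
A square-integrable process $(Z_t)_{t>0}$ is a \emph{quadratic harness} with
parameters $\alpha,\beta\in\RR$, $\sigma,\tau\ge0$, $\gamma\le1+2\sqrt{\sigma\tau}$
if for all $0<s<t<u$ it satisfies \eqref{LR} and
\begin{equation}\label{QV}
\Var(Z_t|\F_{s,u})=F_{t,s,u}K_{s,u},\qquad
F_{t,s,u}=\frac{(u-t)(t-s)}{u(1+s\sigma)+\tau-s\gamma},
\end{equation}
where
\[
K_{s,u}=1+\alpha\tD_{s,u}+\beta\Delta_{s,u}+\sigma\tD_{s,u}^2+\tau\Delta_{s,u}^2
-(1-\gamma)\Delta_{s,u}\tD_{s,u}.
\]
We write $QH(\alpha,\beta;\sigma,\tau;\gamma)$ for the set of laws of such
processes.
\end{definition}

With $Z_0=0$, these formulas extend to $s=0$ by $L^2$-continuity. Time inversion
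exchanges $(\alpha,\sigma)$ with $(\beta,\tau)$. For $\lambda\ne0$, the process
$\lambda Z_{t/\lambda^2}$ has parameters
$(\alpha/\lambda,\lambda\beta;\sigma/\lambda^2,\lambda^2\tau;\gamma)$. So the three
cases below cover the whole boundary.

\begin{theorem}\label{T:main}
Let $\mathcal Q=QH(\alpha,\beta;\sigma,\tau;1+2\sqrt{\sigma\tau})$.
\begin{enumerate}
\item[(i)] Let $\sigma=\tau>0$ and $\alpha>\beta$. To a probability measure $\mu$
on $\OO$ assign the law of the process \eqref{Z} in which $\Theta$ has law
$\int\pi_\omega\,\mu(d\omega)$. This map is a bijection onto $\mathcal Q$. Hence
$\mathcal Q$ is nonempty if and only if $\OO$ is, and $\mathcal Q$ is a single law
if and only if $\OO$ is a single point. Table \ref{Tab} makes both conditions
explicit.
\item[(ii)] Let $\sigma=\tau>0$ and $\alpha=\beta$. Then $\mathcal Q$ consists of
exactly one law, that of the bi-Meixner process of \cite{BW-stitch}.
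\item[(iii)] Let $\sigma=0$. Then $\mathcal Q$ consists of exactly one law if
$\prod_{k=1}^n(1+k\alpha\beta+k^2\alpha^2\tau)\ge0$ for all $n\ge1$, and is empty
otherwise.
\end{enumerate}
All these laws are Markov. In cases {\rm(i)} and {\rm(ii)}, unless $Z_1$ takes only
finitely many values, for $t,p>0$ we have $\E|Z_t|^p<\infty$ if and only if
$p<2+1/\sigma$.
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|p{5.8cm}|}
\hline
range of parameters & a harness exists & if so, its law is unique\\ \hline
$\alpha\le2\sqrt\sigma$, $\beta\ge-2\sqrt\sigma$ & always & never\\
$\alpha>2\sqrt\sigma$, $\beta\ge-2\sqrt\sigma$ & always & iff $e_\alpha=0$\\
$\alpha\le2\sqrt\sigma$, $\beta<-2\sqrt\sigma$ & always & iff $e_\beta=0$\\
$\alpha>2\sqrt\sigma$, $\beta<-2\sqrt\sigma$ & iff $\nu_0\le e_\alpha+e_\beta$ &
iff $e_\alpha e_\beta=0$, or both $e_\alpha+e_\beta<1$ and
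$\nu_0\in\{0,e_\alpha+e_\beta\}$\\ \hline
\end{tabular}
\medskip
\caption{Quadratic harnesses with $\sigma=\tau>0$, $\gamma=1+2\sigma$ and
$\alpha>\beta$. Here $\nu_0$ is the fractional part of $\nu$.}\label{Tab}
\end{table}

Existence in (ii) is the main theorem of \cite{BW-stitch}; what we add there is
uniqueness. The stitched chains of \cite{BM} are instances of (i) with a single
finite set $S_\omega$. Much of (iii) is known \cite{BMW,B-cdH}, and it is included
for completeness.

Examples \ref{E:circle} and \ref{E:two} give the following.

\begin{corollary}
The five parameters do not determine the law of a quadratic harness on
$(0,\infty)$, even among Markov processes. For every $\sigma>0$ and
$-2\sqrt\sigma<\beta<\alpha<2\sqrt\sigma$, the set
$QH(\alpha,\beta;\sigma,\sigma;1+2\sigma)$ contains a continuum of mutually
singular laws. The set $QH(\frac32,-\frac32;\frac12,\frac12;2)$ contains distinct
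laws with all moments finite.
\end{corollary}

The example of non-uniqueness in \cite[Remark 4.8]{BWZ} has no constant term in
$K_{s,u}$, so it lies outside the scope of the conjecture.

We do not address existence or uniqueness for $\gamma<1+2\sqrt{\sigma\tau}$. The
finiteness of moments, however, extends to every $\gamma$.

\begin{theorem}\label{T:mom}
Every quadratic harness on $(0,\infty)$ with $0<\sigma\tau<1$ satisfies
$\E|Z_t|^p<\infty$ for all $t>0$ and $0<p<2+1/\sqrt{\sigma\tau}$.
\end{theorem}

Bryc \cite{B-int} proved this for $p\le1/(240\sqrt{\sigma\tau})$, observed that the
moment of order $2+1/\sqrt{\sigma\tau}$ can be infinite, and asked for the optimal
constant.

\section{Proofs}\label{S:P}

For any quadratic harness, \eqref{LR} gives $\E(Z_t|Z_s)=Z_s$ and
$\E(Z_s|Z_t)=sZ_t/t$ for $s<t$. So for $p\ge1$, finiteness of $\E|Z_t|^p$ does not
depend on $t$.

\subsection{Proof of Theorem \ref{T:main}}
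In the four claims below, $\sigma=\tau>0$, $\gamma=1+2\sigma$, and $V,h$ are given
by \eqref{Vh}. Then
\begin{equation}\label{FK}
(1+\sigma)F_{t,s,u}=\frac{(u-t)(t-s)}{u-s+a(1-s)(1-u)},\qquad
\frac{K_{s,u}}{1+\sigma}=V(m_{s,u})+h\tD_{s,u}.
\end{equation}
For $s<1$, the last expression equals $\ell_{s'}(m_{s,u},Y_{s'})$ by \eqref{lines}.

\begin{claim}\label{C1}
If $h\ne0$ and $\Theta$ has a balanced law, then the process \eqref{Z} satisfies
\eqref{QV}.
\end{claim}

\begin{proof}
For $u<1$, \eqref{lines} gives $\Delta^Y_{s',u'}=m_{s,u}$ and
$\tD^Y_{s',u'}=\tD_{s,u}$. Since $t'-s'=(t-s)/((1-s)(1-t))$, we have
\[
(1-t)^2\frac{(u'-t')(t'-s')}{u'-s'+a}=(1+\sigma)F_{t,s,u}.
\]
So \eqref{QV} is the second formula in \eqref{two}, conditionally on $\G$. For
$u=1$ it follows from \eqref{one}, because $(1-t)^2(t'-s')=(1+\sigma)F_{t,s,1}$.
For $t=1$ it follows from Lemma \ref{L:post} and \eqref{across}, because
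$1/(1+s'+u'-a)=(1+\sigma)F_{1,s,u}$.

For $t<1<u$ we argue as in the stitching lemma of \cite{BW-stitch}. By \eqref{LR},
$\E(\tD_{s,1}|\F_{s,u})=\tD_{s,u}$, and $m_{s,1}=Z_1$ has conditional mean
$m_{s,u}$. Thus \eqref{FK} gives
$\E(K_{s,1}|\F_{s,u})=(1+\sigma F_{1,s,u})K_{s,u}$. Conditioning on $\F_{s,1}$, we
obtain
\[
\Var(Z_t|\F_{s,u})=
\Bigl(F_{t,s,1}(1+\sigma F_{1,s,u})+\frac{(t-s)^2}{(1-s)^2}F_{1,s,u}\Bigr)K_{s,u}.
\]
The factor in parentheses equals $F_{t,s,u}$, by \eqref{FK} and the identity
$(1-t)(u-s)+(t-s)(u-1)=(1-s)(u-t)$. Time inversion covers $t>1$.
\end{proof}

For the converse, let $Z$ be any process with law in $\mathcal Q$. Use \eqref{Z} to
\emph{define} $Y$, $\Theta$ and $Y^*$, and let $\pi$ be the law of $\Theta$.

\begin{claim}\label{C2}
Almost surely, $\Theta$ is admissible for $(V,h)$ and for $(V^*,-h)$. Given
$\Theta$, the processes $Y$ and $Y^*$ are independent with laws $P_\Theta$ and
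$P_\Theta^*$.
\end{claim}

\begin{proof}
The computations for $u<1$ in Proposition \ref{P:H} and Claim \ref{C1} are
reversible, and they do not use $h\ne0$. They show that $Y$ satisfies \eqref{two}
with respect to the $\sigma$-fields $\F^Y_{s,u}\vee\G$. Formula \eqref{LR} with
$u=1$ says that $Y_t-t\Theta$ is a martingale with respect to $\F^Y_t\vee\G$.

Take a regular conditional law of $Y$ at rational times given $\G$. At rational
times, the conditions of Definition \ref{D:P} need only be tested on countably many
events. So this conditional law a.s. satisfies them with $\theta=\Theta$. By Remark
\ref{R:Q} and Proposition \ref{P:Y}, $\Theta$ is admissible and the conditional law
is $P_\Theta$. By $L^2$-continuity the same holds at all times. In particular, $Y$
is conditionally independent of $\G$ given $\Theta$. Time inversion gives the
assertion for $Y^*$.
\end{proof}

It remains to identify $\pi$. Since $Z$ is a martingale,
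$\E(\Theta|Y_t)=Y_t/(1+t)$. Also $Y_t/t\to\Theta$ in $L^2$. So for bounded
continuous $f$,
\begin{equation}\label{limit}
\E\bigl((Y_t-t\Theta)f(Y_t/t)\bigr)=\E\bigl(\Theta f(Y_t/t)\bigr)
\longrightarrow\E\bigl(\Theta f(\Theta)\bigr)\qquad(t\to\infty).
\end{equation}

\begin{claim}\label{C3}
If $h\ne0$, then $\pi$ is balanced.
\end{claim}

\begin{proof}
We know that $\E\Theta^2=1$ and $V(\Theta)\ge0$. By \eqref{shift} and \eqref{one},
\[
\E_\theta\bigl((Y_t-t\theta)f(Y_t/t)\bigr)
=V(\theta)\,\frac{\E_{\theta+h}f(Y_t/t)-\E_\theta f(Y_t/t)}h
\longrightarrow V(\theta)D_hf(\theta),
\]
with domination by a multiple of $V(\theta)$. Hence \eqref{limit} gives
$\E(V(\Theta)D_hf(\Theta))=\E(\Theta f(\Theta))$. This is \eqref{bal} for bounded
continuous $f$, which suffices.
\end{proof}

\begin{claim}\label{C4}
If $h=0$, then $\pi$ is carried by the component $J$ of $\{V>0\}$ that contains
$0$, and has density $CV(x)^{-1}\exp\bigl(-\int_0^xw\,dw/V(w)\bigr)$ there.
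\end{claim}

\begin{proof}
Let $f$ be smooth with compact support. Under $P_\theta$, the process $Y$ is a
L\'evy process with four moments. So the variables $(Y_t-t\theta)^2/t$, $t\ge1$,
are uniformly integrable with mean $V(\theta)$. Therefore
\[
\E_\theta\bigl((Y_t-t\theta)f(Y_t/t)\bigr)
=\E_\theta\Bigl(\frac{(Y_t-t\theta)^2}t
\int_0^1f'\bigl(\theta+v(Y_t/t-\theta)\bigr)dv\Bigr)
\longrightarrow V(\theta)f'(\theta),
\]
with domination by $\|f'\|_\infty V(\theta)$. Put
$G(x)=\E(\Theta1_{\Theta>x})=-\E(\Theta1_{\Theta\le x})\ge0$. By \eqref{limit},
$\int f'V\,d\pi=\int f'G\,dx$. Both $V\pi$ and $G\,dx$ are finite measures, so they
are equal.

On $J$ it follows that $\pi$ has density $G/V$ and that $G'=-xG/V$. Thus
$G(x)=G(0)\exp(-\int_0^xw\,dw/V(w))$ on $J$. At a finite endpoint of $J$ the
integral tends to $+\infty$, so $G$ tends to $0$. By the definition of $G$, the
measure $\pi$ has no mass at or beyond that endpoint.
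\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
In case (i), Proposition \ref{P:H} and Claims \ref{C1}--\ref{C3} show that
\eqref{Z} is a bijection from the balanced laws onto $\mathcal Q$, and that the
resulting processes are Markov. Proposition \ref{P:R} supplies the parametrization
by $\mu$ and the moments. Table \ref{Tab} follows from the description of
$\OO_\pm$ in Section \ref{S:R}. Its last row counts the solutions of \eqref{arcs},
where $0\le e_\alpha,e_\beta<1$.

In case (ii), \cite[Theorem 5.1 and Table 1]{BW-stitch} gives a Markov quadratic
harness for every $\sigma>0$ and, after a change of sign, every $\alpha$. The
hyperbolic secant, gamma and negative binomial processes give $\alpha^2<4\sigma$,
$\alpha^2=4\sigma$ and $\alpha^2>4\sigma$, respectively. Uniqueness follows from
Claims \ref{C2} and \ref{C4}. The real zeros of $V$ have the same sign, so $J$ is
unbounded. The density of $\pi$ decays there like
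$|x|^{-2-1/a}=|x|^{-3-1/\sigma}$, which gives the moments.

In case (iii), Lemma \ref{L:one} shows that $\mathcal Q=\PP_0$ for
$V(w)=1+\beta w+\tau w^2$ and $h=\alpha$. Proposition \ref{P:Y} applies.
\end{proof}

\subsection{Proof of Theorem \ref{T:mom}}
By scaling we may assume that $\sigma=\tau<1$, and it suffices to treat
$3<p<2+1/\sigma$. Choose $\kappa$ with
\[
\frac{2\sigma}{1+\sigma}<\kappa<\frac2{p-1}<1 .
\]
As in \cite{B-int}, consider $\xi_1=Z_\rho/\sqrt\rho$ and
$\xi_2=\sqrt\rho\,Z_{1/\rho}$ with $0<\rho<1$. Letting $u\to\infty$ in \eqref{LR}
and \eqref{QV} gives
\[
\E(\xi_2|\xi_1)=\rho\xi_1,\qquad
\Var(\xi_2|\xi_1)=\frac{1-\rho^2}{1+\sigma\rho}
\bigl(1+\alpha\sqrt\rho\,\xi_1+\sigma\rho\,\xi_1^2\bigr).
\]
By time inversion, the same holds with $\xi_1,\xi_2$ exchanged and $\beta$ in place
of $\alpha$. So we can fix $\rho$ close to $1$ and $C<\infty$ such that
\[
\E\bigl((\xi_2-\xi_1)^2\big|\xi_i\bigr)\le(1-\rho)(\kappa\xi_i^2+C),\qquad i=1,2 .
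\]
Suppose that functions $f$ and $g\ge0$ satisfy
\begin{equation}\label{fg}
\frac{f(y)-f(x)}{y-x}\le g(x)+g(y),\qquad x\ne y .
\end{equation}
The regressions give
$\E\bigl((\xi_2-\xi_1)(f(\xi_2)-f(\xi_1))\bigr)=(1-\rho)\sum_i\E(\xi_if(\xi_i))$.
Provided all terms are integrable, we conclude that
\begin{equation}\label{key}
\sum_i\E\bigl(\xi_if(\xi_i)\bigr)\le\sum_i\E\bigl((\kappa\xi_i^2+C)g(\xi_i)\bigr).
\end{equation}

First take $g(x)=|x|\wedge R$ and $f(x)=xg(x)$. Inequality \eqref{fg} is clear if
$xy\le0$. For $0<x<y$ it is equivalent to $xg(y)\le yg(x)$, which holds, and
negative arguments are symmetric. Second moments justify \eqref{key}, and we get
\[
(1-\kappa)\sum_i\E\bigl(\xi_i^2g(\xi_i)\bigr)\le C\sum_i\E|\xi_i| .
\]
Letting $R\to\infty$ shows that the third moments are finite.

Next let $g(x)=\frac12|x|^{p-2}$ on $[-R,R]$, continue $g$ outside this interval by
its tangent lines, and let $f(x)=2\int_0^xg$. Since $p>3$, the function $g$ is
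convex, which gives \eqref{fg}. As $g$ grows linearly, third moments justify
\eqref{key}. The ratio $g(x)/|x|^{p-2}$ does not increase with $|x|$, so
$xf(x)\ge\frac2{p-1}x^2g(x)$. For every $M>0$ it follows that
\[
\Bigl(\frac2{p-1}-\kappa\Bigr)\sum_i\E\bigl(\xi_i^2g(\xi_i)\bigr)
\le C\sum_i\E g(\xi_i)
\le CM^{p-2}+\frac C{M^2}\sum_i\E\bigl(\xi_i^2g(\xi_i)\bigr).
\]
For large $M$ this bounds $\E(\xi_i^2g(\xi_i))$ uniformly in $R$. By Fatou's lemma,
$\E|\xi_i|^p<\infty$. \qed

\end{document}
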